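\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{coro}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\bbc}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\ofu}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\aecod}{\A_e\text{-}\operatorname{codim}}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Tor}{Tor}

\title[Saito's criterion for map-germs]{Saito's criterion for quasi-homogeneity of map-germs from $\bbc^n$ to $\bbc^{n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

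\begin{document}

\begin{abstract}
We prove that a finitely determined map-germ $(\bbc^n,0)\to(\bbc^{n+1},0)$ in the nice dimensions, of any corank, is quasi-homogeneous if and only if the equation of its image lies in its Jacobian ideal. In corank 1 this holds for all $n$. Equivalently, the $\A_e$-codimension equals the length of the Jacobian module of the germ exactly in the quasi-homogeneous case. We deduce that such a germ is quasi-homogeneous if it has a substantial unfolding, as conjectured by Breva Ribes and Oset Sinha. We also deduce that equality in Mond's conjecture characterizes quasi-homogeneity for $n=2$, for $n=3$ in corank 1, and whenever the Jacobian module computes the image Milnor number.
\end{abstract}

\maketitle

\section{Introduction}

Quasi-homogeneity is defined by the existence of special coordinates, so it is natural to look for intrinsic ways of detecting it. For a function $g$ with isolated singularity the answer is Saito's theorem \cite{saito}: $g$ is quasi-homogeneous if and only if it belongs to its Jacobian ideal $J(g)$, that is, if and only if its Milnor and Tjurina numbers agree. For isolated complete intersection singularities of positive dimension, the corresponding numerical statement combines results of Greuel \cite{greuel}, Looijenga and Steenbrink \cite{ls}, and Vosegaard \cite{vosegaard}.

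\medskip

A map-germ is \emph{quasi-homogeneous} if it is $\A$-equivalent to one that is weighted-homogeneous with positive weights. For an $\A$-finite germ $f\colon(\bbc^n,0)\to(\bbc^{n+1},0)$ in Mather's nice dimensions, $n\le 14$, Mond conjectured that
$$\aecod(f)\le\mu_I(f),$$
with equality if $f$ is quasi-homogeneous. Here $\mu_I$ is the image Milnor number. This was proved for $n=2$ in \cite{djvs,mond}, and recently by Rim\'anyi \cite{rimanyi} for $n=3$ in corank 1. The analogue for discriminants is due to Damon and Mond \cite{dm}. None of these results contains the counterpart of Saito's theorem, namely that equality forces quasi-homogeneity.

Two approaches to this question have appeared. Let $g$ be a reduced equation of the image of $f$, with $n\geq2$. Fern\'andez de Bobadilla, Nu\~no-Ballesteros and Pe\~nafort Sanchis \cite{fnp} introduced the Jacobian module $M(f)=(f^*)^{-1}(J(g)\ofu_n)/J(g)$ as a substitute for the Milnor algebra, and proved
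\begin{equation}\label{eq_fnp}
\mu_I(f)\le\dim M(f)=\aecod(f)+\dim\frac{J(g)+\langle g\rangle}{J(g)}.
\end{equation}
They showed that the inequality is an equality exactly when the relative version of $M(f)$, for a stable unfolding, is flat over the parameters.

Breva Ribes and Oset Sinha \cite{bo} conjectured that an $\A$-finite germ whose minimal stable unfolding lies in the nice dimensions is quasi-homogeneous if and only if it has a substantial unfolding (see Definition~\ref{def_subs}). They obtained quasi-homogeneity from substantiality for equidimensional germs of corank 1 that either have multiplicity 3 or have a stable unfolding with trivial analytic stratum.

\medskip

In this paper we prove Saito's theorem for images throughout the nice dimensions.

\begin{theorem}\label{thm_main}
Let $f\colon(\bbc^n,0)\to(\bbc^{n+1},0)$ be $\A$-finite, $n\geq2$, and suppose that $n\le14$ or that $f$ has corank 1. The following are equivalent:
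\begin{enumerate}
\item $f$ is quasi-homogeneous;
\item $g\in J(g)$;
\item $\dim M(f)=\aecod(f)$.
\end{enumerate}
\end{theorem}

Some restriction on the dimensions is needed, since the equivalence fails for $n=16$ (Example~\ref{ex_16}). Our method also proves that the condition of \cite{bo} is sufficient in these dimensions, with no assumption on the size of the stable unfolding.

\begin{theorem}\label{thm_subs}
Under the same hypotheses, if $f$ admits a weakly substantial unfolding, then it is quasi-homogeneous. If $f$ admits a one-parameter stable unfolding, then it is quasi-homogeneous if and only if it admits a substantial unfolding.
\end{theorem}

\begin{coro}\label{coro_mond}
If $n=2$, or if $n=3$ and $f$ has corank 1, then $\mu_I(f)=\aecod(f)$ if and only if $f$ is quasi-homogeneous. The same holds for any germ as in Theorem~\ref{thm_main} with $\dim M(f)=\mu_I(f)$. For each $2\le n\le14$, Mond's conjecture for corank 1 germs implies its converse for such germs.
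\end{coro}

We do not prove Mond's inequality here and, as in \cite{bo}, we consider only mono-germs.

It is easy to pass from $g\in J(g)$ to a $\bbc^*$-symmetry of $f$. The difficulty is that its weights may be zero or negative. Saito, and Scheja and Wiebe \cite{sw} for complete intersections, deal with this by using that the singularity is isolated, whereas an image is singular in codimension one. In \cite{bo} the signs are read from explicit generators of the liftable vector fields.

We use Damon's description \cite{damon} of $f$ as a section of a stable germ, transverse to the liftable vector fields off the origin. These fields have generators of two kinds, coming from syzygies and from derivations of the local algebra of $f$. Transversality along the lines of lowest and of highest weight then gives incompatible inequalities. The bound $n\le14$ disposes of the remaining configurations, which have corank at least 3.

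Section~\ref{sec_prelim} produces the symmetry, and Section~\ref{sec_lift} studies the liftable vector fields. Section~\ref{sec_pos} proves that the weights can be made positive. The statements above are deduced in Section~\ref{sec_final}.

\section{Preliminaries}\label{sec_prelim}

We follow the notation of \cite{mn}. From now on $f\colon(V,0)\to(W,0)$ satisfies the hypotheses of Theorem~\ref{thm_main}, with $\dim V=n$ and $\dim W=n+1$. All points are taken close to the origin. We use the following known results.

\begin{enumerate}
\item[(a)] The germ $f$ is stable off the origin, and $\Lift(f)$ consists of the vector fields tangent to its image \cite{mn}.
\item[(b)] Stable multi-germs in the nice dimensions, or of corank at most 1, are quasi-homogeneous (\cite{mather}, \cite[Section 7.4]{mn}).
\item[(c)] The number $\mu_I(f)$ counts, with multiplicity, the critical points of the image equation of a stable perturbation that lie off the image \cite{mond}. It is positive if $f$ is unstable \cite{gn1,gn2}.
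\item[(d)] A positively graded Artinian complete intersection in at most three variables has no non-zero derivation that lowers degrees \cite{chen,lupton}.
\end{enumerate}

By (b) we may assume, until Section~\ref{sec_final}, that \emph{$f$ is unstable}. Then
$$B=\theta(f)/(T\K_ef+T\A_ef)$$
is non-zero. It is the base of a stable unfolding with the least number of parameters.

\begin{definition}[\cite{bo}]\label{def_subs}
A stable unfolding $(f_\lambda(x),\lambda)$, with target parameters $\Lambda$, is \emph{weakly substantial} if it has a liftable vector field whose $\Lambda$-components vanish on $\Lambda=0$ and have invertible Jacobian matrix with respect to $\Lambda$ at the origin. It is \emph{substantial} if this matrix can be taken diagonal.
\end{definition}

\begin{definition}
A \emph{grading} of $f$ is a choice of coordinates on $V$ and $W$, with integer degrees of any sign, for which $f$ is $\bbc^*$-equivariant. We then take $g$ homogeneous and write $\delta=\deg g$.
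\end{definition}

A vector field $a\,\partial/\partial x$, possibly along a map, has \emph{weight} $\deg x-\deg a$. Thus a field of weight $j$ lowers degrees by $j$. For a graded vector space $E$, we write $E_j$, $E^{>j}$, $E^{\geq j}$, $E^{\le j}$ for the sums of the indicated weight spaces, and $E^+,E^0,E^-$ for the positive, zero and negative parts.

We often use the following observation. A homogeneous function that vanishes at $0$ vanishes on a graded subspace $E$, unless its degree is a non-empty sum of weights of $E$. Also, by the implicit function theorem, invariant submanifolds have homogeneous coordinates and equivariant submersions have equivariant sections.

\begin{lemma}\label{lem_signs}
Let $f$ be graded and $*\in\{+,0,-\}$. Then $\dim W^*-\dim V^*$ is $1$ if $*$ is the sign of $\delta$, and $0$ otherwise. The same holds for a grading in formal coordinates.
\end{lemma}
\begin{proof}
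As $f$ is finite, each coordinate $x$ on $V$ satisfies a monic equation with coefficients in $\m_W$, homogeneous of degrees that are positive multiples of $\deg x$. These vanish on $W^*$ unless $\deg x$ has sign $*$. Hence $f^{-1}(W^*)=V^*$, and the three differences are non-negative with sum 1. On the space $W^*$ where the difference is 1, the function $g$ is not identically zero, so $\delta$ has sign $*$.
\end{proof}

The next lemma is the first step of Saito's argument, applied to maps.

\begin{lemma}\label{lem_grading}
\begin{enumerate}
\item If $g\in J(g)$, then $f$ has a grading with $\delta>0$.
\item If $f$ has a weakly substantial unfolding, then it has a grading with $B^0=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\xi,\eta$ be $f$-related vector fields. They vanish at $0$, because their flows preserve the isolated instability. The map $f^*$ intertwines them on all jet spaces, so it intertwines their semisimple parts $\xi_s,\eta_s$. These are diagonal in suitable formal coordinates \cite{saito}.

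Apply any $\mathbb Q$-linear map $\chi\colon\bbc\to\mathbb Q$ to the eigenvalues and clear denominators. This gives a formal grading of $f$. A high truncation is a graded polynomial germ, with the same weights, that is $\A$-equivalent to $f$.

For (1), choose $\eta$ with $\eta(g)=g$. It is liftable by (a), and $\eta_s(g)=g$. If $\chi(1)=1$, then $g$ has positive degree in the formal grading. By Lemma~\ref{lem_signs}, the truncation also has $\delta>0$.

For (2), let $\xi,\eta$ be the restrictions to $\lambda=0$ of the related fields of Definition~\ref{def_subs}, and let $(a_{lk})$ be the invertible matrix appearing there. The Lie derivative $D(v)=(d\eta\circ f)v-dv(\xi)$ acts on $\theta(f)$ and on $B$. The initial speeds $v_k$ of the unfolding span $B$. Differentiating the lifting equation with respect to $\lambda_k$ gives $D(v_k)=\sum_l a_{lk}v_l$ in $B$. So $D$ has no zero eigenvalue on $B$. Its semisimple part is the Lie derivative along $(\xi_s,\eta_s)$, which is diagonal in a monomial basis of $B$. It suffices to choose $\chi$ non-zero on each of these eigenvalues.
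\end{proof}

\begin{lemma}\label{lem_delta}
If $f$ is graded, some positive multiple of $\delta$ is a non-empty sum of weights of $B$.
\end{lemma}
\begin{proof}
Take an equivariant stable unfolding with base $B$. Let $G$ be an equation of its image in $W\times B$, homogeneous of degree $\delta$. Let $\Gamma$ be the reduced closure of $\{d_WG=0,\ G\neq0\}$. By (c), $0\in\Gamma$.

Near a point of $g^{-1}(0)\setminus\{0\}$ the unfolding is trivial, so by (b) the function $G$ lies in the ideal of its partial derivatives along $W$. Moreover, $g$ has no critical points off $g^{-1}(0)$. Thus $\Gamma\cap W=\{0\}$, and $\Gamma$ is finite over $B$.

Consequently $G|_\Gamma$ satisfies an equation $G^k+a_1G^{k-1}+\dots+a_k=0$, with $a_i\in\m_B$ homogeneous of degree $i\delta$. Some $a_i$ is non-zero, since $G|_\Gamma\ne0$.
\end{proof}

\section{Liftable vector fields of a graded stable unfolding}\label{sec_lift}

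Let $f$ be graded. In homogeneous coordinates, $V=U\oplus K$, $W=U\oplus C$ and $f(u,x)=(u,\Phi(u,x))$, where $\Phi(u,0)=0$ and $\phi=\Phi(0,\cdot)\colon K\to C$ has rank 0. Write the weights of $K$ and $C$ as
$$k_1\geq\dots\geq k_r,\qquad c_1\geq\dots\geq c_{r+1},$$
and let $e_1,\dots,e_{r+1}$ be the corresponding basis of $C$. Let $\m$ be the maximal ideal of $\ofu_K$, and put $I=\langle\phi_1,\dots,\phi_{r+1}\rangle$ and $Q=\ofu_K/I$.

Choose a graded complement $N$ of $T\K_e\phi$ in $\m\theta(\phi)$, and identify $Y=C\oplus N$ with $\theta(\phi)/T\K_e\phi$. The minimal stable unfolding of $\phi$ is
$$F_0\colon K\oplus N\to Y,\qquad F_0(x,\nu)=(\phi(x)-\nu(x),\nu).$$

An equivariant stable unfolding of $f$ with base $B$ is an unfolding of $\phi$ with base $U\oplus B$. Its initial speeds give a graded surjection $U\oplus B\to N$, whose kernel $X$ lies in $U$ and is the analytic stratum. Join this unfolding linearly to $F=\operatorname{id}_X\times F_0$, which has the same initial speeds modulo $T\K_e\phi$. All members of the resulting family are stable, so Mather's homotopy equation has solutions vanishing at the origin. Their components of weight zero are again solutions, so the family is equivariantly trivial.

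We may therefore regard $f$ as the restriction of $F$ over $W=\pi^{-1}(0)$, where
$$\pi\colon X\oplus Y\to B$$
is an equivariant submersion with $d\pi_0(X)=0$. The same argument lets us make homogeneous changes of the coordinates on $K$ and of the generators of $I$.

Put $L=\Lift(F_0)$ and $\N=\theta(F_0)/tF_0(\theta_{K\oplus N})\cong\theta_Y/L$. Stability of $f$ off the origin means (see \cite{damon}) that
\begin{equation}\label{eq_T}
T_PW+\Lift(F)(P)=X\oplus Y\qquad\text{for all }P\in W\setminus\{0\}.
\end{equation}
Equivalently, $d\pi_P$ maps $\Lift(F)(P)$ onto $B$. Equivalently again, $T_PW$ maps onto the fibre of $\N$.

We fix the following notation:
\begin{itemize}
\item $d$ and $d'$ are the highest and lowest weights of $B$;
\item $w$ is the lowest weight of $W$, so that $w\le c_{r+1}$;
\item $q_+\geq0$ and $q_-\le0$ are the highest and lowest degrees of $Q$;
\item $\kappa=\sum c_j-\sum k_i$, \ $\lambda_+=c_1-q_-$, \ $\lambda_-=c_{r+1}-q_+$.
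\end{itemize}
Every weight of $Y$ is a weight of $W$ or of $B$.

\begin{lemma}\label{lem_degrees}
\begin{enumerate}
\item If $k_1>0$, then $c_1\geq2k_1$. If $k_r\le0$, then $c_{r+1}\le2k_r$.
\item If $\delta\geq0$, then $q_-=\sum_{c_j<0}c_j-\sum_{k_i<0}k_i$. The number $\varepsilon=\kappa-q_+-q_-$ is zero if $\delta=0$, and is at least the smallest positive $c_j$ if $\delta>0$.
\item If $c_{r+1}\le0$, then $\lambda_-$ is a weight of $Y$.
\end{enumerate}
\end{lemma}

Before the proof, we recall the structure of the first Koszul homology $H$ of $\phi_1,\dots,\phi_{r+1}$. Its elements are represented by syzygies $\zeta$, that is, vectors with $\zeta\cdot\phi=0$. A homogeneous syzygy has degree $\deg\zeta=\deg\zeta_j+c_j$. Since $I$ has grade $r$, the higher Koszul homology vanishes and
$$H\cong\operatorname{Ext}^r(Q,\ofu_K)\cong\operatorname{Hom}_\bbc(Q,\bbc).$$
Under this isomorphism, degree $\kappa-q$ in $H$ is dual to degree $q$ in $Q$. In particular $H$ has a one-dimensional socle, and its lowest degree is
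$$\sigma=\kappa-q_+.$$

\begin{proof}[Proof of Lemma~\ref{lem_degrees}]
For (1), restrict $\phi$ to a coordinate axis. Some component is non-zero there, and it has order at least 2.

For (2), let $Q^\pm$ be the local algebra of $\phi^\pm\colon K^\pm\to C^\pm$. The algebra $Q^+$ is the quotient of $Q$ by nilpotent elements of degree at most 0. By Nakayama's lemma its highest degree is still $q_+$. Similarly, the lowest degree of $Q^-$ is $q_-$.

Now apply Lemma~\ref{lem_signs}. If $\phi^\pm$ is equidimensional, then $q_\pm$ is the degree of its Jacobian determinant. This proves the formula for $q_-$ and the case $\delta=0$. If $\delta>0$, the duality above shows that $\varepsilon$ is the lowest degree of the first Koszul homology of $\phi^+$, which gives the bound.

For (3), we have $c_{r+1}\le k_r$ by (1). The partial derivatives of $\phi_{r+1}$ thus have degree at most 0, and they vanish on $K^+$. Taking the last component therefore defines a surjection $Y\to Q^+$.
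\end{proof}

\begin{prop}\label{prop_gens}
The module $L$ lies in $\m_Y\theta_Y$ and is generated by homogeneous fields of two kinds:
\begin{enumerate}
\item \emph{syzygy fields} $\eta_{\zeta,j}$, where $\zeta$ runs through representatives of a homogeneous basis of $H$ and $1\le j\le r+1$;
\item \emph{derivation fields}, each having the weight of a non-zero homogeneous derivation of $Q$.
\end{enumerate}
The field $\eta_{\zeta,j}$ has weight $c_j-\deg\zeta$ and linear part $v\mapsto[(\zeta\cdot v)e_j]$. It vanishes on the line $\bbc e_1$ if $\zeta_1=0$. The weights of the derivation fields lie in $[k_r-q_+,\,k_1-q_-]$.
\end{prop}
\begin{proof}
The surjection $\theta_Y\to\N$ is an isomorphism modulo $\m_Y$. Hence $L\subseteq\m_Y\theta_Y$ and $L/\m_YL=\Tor_1^{\ofu_Y}(\N,\bbc)$. The exact sequence
$$0\to K\otimes\ofu_{K\oplus N}\to C\otimes\ofu_{K\oplus N}\to\N\to0$$
gives a graded exact sequence
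$$C\otimes H\to L/\m_YL\to K\otimes Q\xrightarrow{\ d\phi\ }C\otimes Q.$$
The kernel of the last map is $\Der Q$.

To describe the first map, let $v_a$ be a homogeneous basis of $Y$ containing the $e_j$, with dual coordinates $y_a$. On $K\oplus N$ we have $\phi=\sum(y_a\circ F_0)v_a$, so $\sum y_a(\zeta\cdot v_a)e_j=0$ in $\N$. Lift each $(\zeta\cdot v_a)e_j$ to a homogeneous field $\tilde v_a\in\theta_Y$, lifting $0$ to $0$. Computing $\Tor_1$ with the Koszul complex of the $y_a$ shows that $e_j\otimes\zeta$ maps to $\eta_{\zeta,j}=\sum y_a\tilde v_a$. This field has the stated properties.
\end{proof}

Non-positive weights do occur, because a term $x_0x_1$ of $\pi$ determines only the sum of two weights. As in \cite{saito}, we remove this ambiguity first.

\begin{lemma}\label{lem_morse}
Suppose that $d>0$ and $X^{\geq d}\neq0$. Then $\dim B=1$. After multiplying the grading by 2 and modifying it on $X$ only, we can achieve $X^{\geq d}=0$.
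\end{lemma}
\begin{proof}
The restriction $\pi_X$ of $\pi$ to $X$ has no linear part. By \eqref{eq_T}, it is a submersion at each of its zeros other than the origin. Let $j_0$ and $j_1\geq d$ be the lowest and highest weights of $X$.

For degree reasons, $\pi_X$ vanishes on $X_{j_1}$. A component of degree $d'$ must have a partial derivative that is non-zero there, so $j_0\le d'-j_1$. In particular $j_0\le0$ and $j_0<d'$, so $\pi_X$ also vanishes on $X_{j_0}$. A component of degree $d$ must have a partial derivative that is non-zero there, so $j_1\geq d-j_0$. Hence $d=d'=j_0+j_1$.

It follows that along $X_{j_1}$ only the derivatives in the directions of $X_{j_0}$ can be non-zero, and conversely. Each of the two resulting matrices has rank $\dim B$ off the origin and vanishes at the origin. The codimension bound for ideals of maximal minors gives
$$\dim X_{j_1}\le\dim X_{j_0}-\dim B+1,\qquad \dim X_{j_0}\le\dim X_{j_1}-\dim B+1.$$
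Thus $\dim B=1$. The matrix along $X_{j_1}$ is linear, so $\pi$ contains a term $x_0x_1$ with $\deg x_i=j_i$.

By the equivariant splitting lemma with parameters, a homogeneous change of $x_0,x_1$ gives $\pi=x_0x_1+\pi_1$, with $\pi_1$ independent of $x_0,x_1$. This change lifts through $F$. Now give both variables degree $d/2$. This lowers $\dim X^{\geq d}$, and we repeat the process.
\end{proof}

\begin{lemma}\label{lem_extreme}
Suppose that $d>0$ and $X^{\geq d}=0$.
\begin{enumerate}
\item If $w\le0$, then one of the generators of $L$ has weight at least $d-w$.
\item We have $Y^{>d}\subseteq W$, and $L(P)\not\subseteq Y^{>d'}$ for every non-zero $P\in Y^{>d}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take a coordinate axis of $W$ of weight $w$ and a component $\pi_d$ of $\pi$ of degree $d$. By \eqref{eq_T}, some $\eta(\pi_d)$ is non-zero on the axis, where $\eta$ is a generator of $L$ or a constant field on $X$, of weight $j$. Since $\eta(\pi_d)$ vanishes at $0$, we have $d-j=lw$ with $l\geq1$. Hence $j\geq d-w\geq d$, and $\eta$ is a generator of $L$.

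For (2), the inclusion holds because the components of $\pi$ have degree at most $d$. Next, all weights of $X$ are at least $\min(0,d')$. Otherwise $\pi_X$ would vanish on $X_{j_0}$, and the previous proof would give $j_1\geq d-j_0>d$.

Let $\pi'$ be a component of $\pi$ of degree $d'$. Its derivatives along $X$ vanish at $0$ and have degree at most $d$. Its derivatives along $Y^{>d'}$ have negative degree. So $d\pi'_P$ kills $X\oplus Y^{>d'}$, and the claim follows from \eqref{eq_T}.
\end{proof}

\section{Positivity of the weights}\label{sec_pos}

This section is devoted to the following result.

\begin{theorem}\label{thm_pos}
If $f$ has a grading with $\delta>0$, then it is quasi-homogeneous.
\end{theorem}

By Lemma~\ref{lem_delta} we have $d>0$, and by Lemma~\ref{lem_morse} we may assume $X^{\geq d}=0$. If $w>0$, then all weights of $V$ and $W$ are positive by Lemma~\ref{lem_signs}, and we are done. \emph{For the rest of the section we assume $w\le0$ and seek a contradiction.}

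By Proposition~\ref{prop_gens} and Lemma~\ref{lem_extreme}(1), one of the following holds:
\begin{itemize}
\item[(S)] $d\le c_1-\sigma+w$;
\item[(D)] $Q$ has a non-zero homogeneous derivation $\partial$ of weight at least $d-w$.
\end{itemize}
Since $\delta>0$, we have $c_1>0$, $c_1>k_1$ and $\varepsilon>0$. Also $c_1-\sigma=\lambda_+-\varepsilon$ and $k_1-q_-<\lambda_+$. So in both cases
$$d<\lambda_+.$$
Moreover, if $p\in Q$ is non-zero of degree $q_-$, then $pe_1\neq0$ in $Y$, because $K\otimes Q$ has no element of weight $\lambda_+$.

\subsection{Three consequences of transversality}

\begin{lemma}\label{lem_top}
If \textup{(S)} holds, then all weights of $W$ and of $Y$ are greater than $\lambda_-$.
\end{lemma}
\begin{proof}
Put $\lambda_0=c_1+c_{r+1}-\kappa=\lambda_-+(c_1-\sigma)$. It suffices to show that $d'>\lambda_0$. Indeed, (S) then gives $w>\lambda_-$, and $d'>\lambda_-$ because $\sigma<c_1$.

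Note that $c_{r+1}<c_1$. This is clear if $c_{r+1}\le0$, and otherwise $c_{r+1}\le\sigma<c_1$.

Choose a non-zero $p\in Q$ of degree $q_-$ that is killed by the elements of $\m$ of degree 0. Let $P\in Y^{>d}$ be the class of $pe_1$. By Lemma~\ref{lem_extreme}(2), it is enough to prove $L(P)\subseteq Y^{>\lambda_0}$.

The value at $P$ of a generator of weight $j$ has components of weights $j+l\lambda_+$, with $l\geq1$. For a derivation field,
$$j+\lambda_+\geq\lambda_0+(k_r-c_{r+1}+\varepsilon)>\lambda_0.$$
The last inequality follows from Lemma~\ref{lem_degrees}: either $k_r\le0$ and $k_r\geq c_{r+1}$, or $k_r>0$ and $\varepsilon\geq c_{r+1}$.

For a syzygy field $\eta_{\zeta,i}$ we have $j+\lambda_+\geq\lambda_0$, with equality only if $\deg\zeta=\kappa-q_-$ and $c_i=c_{r+1}$. In that case the component of weight $\lambda_0$ is the class of $p\zeta_1e_i$, and we show that it vanishes.

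As a functional on $Q$, the class $\zeta$ is supported in degree $q_-$. Hence $p\zeta$ vanishes on $\m$, so it lies in the socle of $H$. If the first component $H\to Q$ is not injective, then it kills the socle and $p\zeta_1=0$.

If it is injective, then it is bijective, so $\phi_1=\sum_{l\geq2}a_l\phi_l$ with $a_l$ homogeneous. Then $Q$ is a complete intersection, and $p\zeta_1$ is a multiple of the socle generator $\Delta=\det d(\phi_2,\dots,\phi_{r+1})$. Cramer's rule gives $\Delta(e_i+a_ie_1)\in T\K_e\phi$. As $c_i<c_1$, we have $a_i\in\m$. Therefore $\Delta e_i=0$ in $Y$.
\end{proof}

Put $\phi'=(\phi_2,\dots,\phi_{r+1})$, and let $A=\bbc[K^+]/\langle\phi'|_{K^+}\rangle$. Let $t$ be the class of $\phi_1$ in $A$ or in any $A$-algebra.

\begin{lemma}\label{lem_line}
Assume $c_1>d$. Let $A'$ be a positively graded $A$-algebra, finite and free over $\bbc[t]$, such that $A[1/t]\to A'[1/t]$ is onto. Let $\zeta_1,\dots,\zeta_{r+1}\in A'$ be homogeneous, with $\deg\zeta_j=\rho-c_j$. Suppose that they generate the unit ideal of $A'[1/t]$, and that $\sum_j\zeta_j\,\partial\phi_j/\partial x_i=0$ in $A'$ for $1\le i\le r$. Then:
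\begin{enumerate}
\item $w\le\rho-s$, where $s$ is the highest degree of $A'/tA'$;
\item $w\le\rho-c_1$, if no $\zeta_j$ is a non-zero constant.
\end{enumerate}
\end{lemma}
\begin{proof}
The line $\bbc e_1$ lies in $W$. The restriction of $\N$ to this line is the cokernel of $d\phi$ over $\ofu_K/\langle\phi'\rangle$. Pairing with $\zeta$ maps it to $A'\otimes_{\bbc[t]}\bbc\{t\}$, and this map is onto after inverting $t$.

Apply this map to the coordinate vector fields of $W$. We obtain homogeneous elements of $\langle\zeta_1,\dots,\zeta_{r+1}\rangle$ of degree at most $\rho-w$. By \eqref{eq_T}, they generate a $\bbc[t]$-submodule of $A'$ of full rank.

Elements of degree less than $s$ lie in a proper direct summand of $A'$, which proves (1). The submodule contains a power of $t$, so one of its non-zero generators has degree divisible by $c_1$. In case (2) that degree is positive.
\end{proof}

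For instance, $A'$ may be the normalization $\bbc[u]$ of an irreducible curve in $K^+$ on which $\phi'$ vanishes. Then $k=\deg u\le k_1$ is the greatest common divisor of the degrees of the coordinates that are non-zero on the curve, and $s=c_1-k$.

Call a germ $(\bbc^3,0)\to(\bbc^4,0)$ of rank 0 \emph{mild} if the quadratic parts of its components satisfy the following:
\begin{itemize}
\item they are linearly independent;
\item they generate an ideal containing $\m^3$, so they have no common zero except $0$;
\item their span is preserved by no non-zero nilpotent linear vector field.
\end{itemize}

\begin{lemma}\label{lem_deform}
Let $r\geq2$, and let $\nu\in\m\theta(\phi)\setminus T\K\phi$ be homogeneous of weight greater than $d$.
\begin{enumerate}
\item The germ $\phi+\nu$ has corank at most 3. If it has corank 3, then its rank 0 reduction is mild.
\item If $\nu\in\m^2\theta(\phi)$, then $w\le c_{r+1}-k_1$.
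\end{enumerate}
\end{lemma}
\begin{proof}
For $(x,\nu')\in K\oplus N$, let $j(x,\nu')$ be the $l$-jet of $\phi-\nu'$ at $x$ without its constant term, with $l$ large. Since $F_0$ is stable, the map $\K^l\times(K\oplus N)\to J^l(K,C)$ given by $(\gamma,z)\mapsto\gamma\cdot j(z)$ is a submersion. It is also equivariant.

Lift the curve $u\mapsto\phi+u\nu$ by an equivariant section. We get a curve in $(K\oplus N)^{>d}$, which is non-constant because $\nu\notin T\K\phi$. Its image under $F_0$ lies in $Y^{>d}\subseteq W$. Thus $V^+$ contains a curve along which, off the origin, $f$ is stable with the contact type of $\phi+\nu$. This contact class therefore has codimension at most $n-1\le13$ in the jet space.

The corank 4 locus has codimension 20, and the corank 3 locus has codimension 12. In corank 3, the $GL_3\times GL_4$-orbit of the four quadratic parts thus has codimension at most 1. So they are independent, and their annihilator is a pencil of conics whose orbit has codimension at most 1. By the classification of pencils there are two such orbits, of Segre symbols $[111]$ and $[21]$. They correspond to the spans
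$$\langle xy,\,xz,\,yz,\,x^2+y^2+z^2\rangle,\qquad\langle x^2,\,xz,\,yz,\,y^2-z^2\rangle.$$
Both generate all cubics. Their stabilizers in $GL_3$ have dimensions 1 and 2, and contain diagonal tori of these dimensions. This proves (1).

In case (2), $f$ has corank $r$ along the curve. By stability, $d_x\Phi\colon V\to\operatorname{Hom}(K,C)$ is a submersion there. So the entry $\partial\Phi_{r+1}/\partial x_1$, of degree $c_{r+1}-k_1$, has a partial derivative that is non-zero on $V^+$. Hence $V$ has a weight at most $c_{r+1}-k_1$. Finally, every weight of $V=U\oplus K$ is at least $w$, since either $k_r>0$ or $k_r\geq c_{r+1}$.
\end{proof}

\subsection{Non-positive kernel weight case}

Suppose $k_r\le0$. Then $\lambda_-$ is a weight of $Y$ by Lemma~\ref{lem_degrees}, so (S) fails by Lemma~\ref{lem_top}. Hence (D) holds, and
\begin{equation}\label{eq_mixed}
0<d\le k_1-q_-+w.
\end{equation}
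If $k_1\le0$, then $q_+=0$ and $\sigma=\kappa=c_1+q_-$, so \eqref{eq_mixed} would imply (S). Therefore $k_1>0$ and $r\geq2$.

Let $p$ be the Jacobian determinant of the finite equidimensional germ $K^{\le0}\to C^{\le0}$ induced by $\phi$. It has degree $q_-$ and is non-zero in $Q$. So Lemma~\ref{lem_deform} applies to $\nu=pe_1$.

\emph{Suppose first that $p\in\m^2$.} Then $w\le c_{r+1}-k_1$, and \eqref{eq_mixed} gives $q_-<c_{r+1}\le2k_r$. It follows that $p\in\m^3$. It also follows that $\dim K^{\le0}\geq2$, for otherwise $q_-=c_{r+1}-k_r\geq c_{r+1}$. Thus $r\geq3$, so $r=3$ and $\phi+pe_1$ is mild. This germ has the same 2-jet as $\phi$, so $\m^3\subseteq I$. This contradicts $p\notin I$.

\emph{Suppose now that $p\notin\m^2$.} Then $K^{\le0}$ is a line, with coordinate $y$ of degree $k_r=q_-$. Up to units, $\phi_{r+1}=y^2$ and $p=y$. In particular $w\le 2k_r$, and \eqref{eq_mixed} gives $d\le k_1<c_1$. The germ $\phi+ye_1$ has corank $r-1$, so $\dim K^+=r-1\le3$.

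If $\phi'$ vanished on a curve in $K^+$, we could apply Lemma~\ref{lem_line}(1) to its normalization, with $\zeta=(0,\dots,0,1)$. This would give $w\le2k_r-(c_1-k_1)\le2k_r-k_1$, contradicting \eqref{eq_mixed}.

So $\phi_2,\dots,\phi_r$ restrict to a regular sequence on $K^+$. Then $A$ is a positively graded Artinian complete intersection in at most three variables. The algebra $Q'=\ofu_K/\langle\phi'\rangle$ is free over $\bbc[y]/\langle y^2\rangle$, so $Q'/yQ'=A\cong yQ'$.

Lift $\partial$ to a homogeneous vector field, of weight $j>-2k_r$. All degrees in $\ofu_K/\langle y^2\rangle$ are at least $k_r$, so $\partial y=0$ there. Each $\partial\phi_i\in I$ has degree less than $c_1+k_r$, so it lies in $\langle\phi'\rangle$. Thus $\partial$ acts on $Q'$ and on $A$.

By (d), it acts as zero on $A$. Hence $\partial=y\partial'$ on $Q'$, where $\partial'$ is a derivation of $A$ of weight $j+k_r>0$. By (d) again, $\partial'=0$. This contradicts $\partial\ne0$.

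\subsection{Positive kernel case}

From now on $k_r>0$. Then all $c_j$ are positive, $q_-=0$, and $d<\lambda_+=c_1$.

\begin{lemma}\label{lem_syz}
We have $r\geq2$ and
\begin{equation}\label{eq_small}
0<d\le k_1-k_r.
\end{equation}
Moreover, suppose that \textup{(S)} holds, and let $\zeta$ be a non-Koszul syzygy of degree $\sigma$. Then:
\begin{enumerate}
\item $\zeta_1=0$, the entries of $\zeta$ lie in $\m$, and they have no common factor;
\item $Z=\{\phi'=0\}$ is a curve on which $\zeta$ vanishes, and so $r\geq3$;
\item all coordinates of degree $k_r$ vanish on some component of $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Derivations of an Artinian local $\bbc$-algebra take values in the maximal ideal. So their weights are at most $k_1-k_r$, and (D) implies \eqref{eq_small}. Also, \eqref{eq_small} implies $r\geq2$.

Assume (S). Since $\sigma<c_1$, we have $\zeta_1=0$. So $\zeta$ is a non-Koszul syzygy of $\phi'$, the set $Z$ is a curve, and $\zeta\cdot d\phi=0$ in $A$. The entries of $\zeta$ have no common factor, by the minimality of $\sigma$.

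Suppose that some entry is a non-zero constant. Then $A$ is a complete intersection, free over $\bbc[t]$, and $H=Q\zeta$. Lemma~\ref{lem_line}(1) gives $w\le\sigma-q_+$, and so $d\le c_1-q_+$ by (S). On the line $\bbc e_1$, all syzygy fields vanish. The derivation fields take values there of weight at least $k_r-q_++c_1>d$. This contradicts Lemma~\ref{lem_extreme}(2), and proves (1).

If $\zeta$ were non-zero on a component of $Z$, Lemma~\ref{lem_line}(2) would give $w\le\sigma-c_1$, contradicting (S). So $\zeta$ vanishes on $Z$. Since its zero set has codimension at least 2, we get $r\geq3$. This proves (2).

The first Koszul homology of $\phi'$ has no $t$-torsion, because the second Koszul homology of $\phi$ vanishes. So the class of $\zeta$ is non-zero along some component $Z_0$ of $Z$. The functions $\phi_j$ for which $\zeta_j\neq0$ cannot form a regular sequence there. Hence their differentials are linearly dependent along $Z_0$.

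Over the normalization $\bbc[u]$ of $Z_0$, with $\deg u=k$, choose a homogeneous relation among these differentials that is not divisible by $u$. One of its entries is a non-zero constant. Its degree $\rho$ is therefore some $c_j$ with $\zeta_j\ne0$, and so $\rho\le\sigma-k_r$. Lemma~\ref{lem_line}(1) gives $w\le\sigma-k_r-(c_1-k)$. By (S), $d\le k-k_r$. This proves \eqref{eq_small}. It also shows that $k>k_r$, which is (3).
\end{proof}

This completes the proof in corank 1.

\subsection{Corank 2 case}

Let $x,y$ be coordinates of degrees $k_1>k_2$. By Lemma~\ref{lem_syz}, (D) holds, and we may take $\partial=y^j\,\partial/\partial x$ with $0<jk_2<k_1$. Since $\partial$ lowers degrees, it preserves $\langle\phi_2,\phi_3\rangle$. By (d), the ideal $I$ needs three generators, and $\phi_2,\phi_3$ have a common factor.

For degree reasons $\partial\phi_3=0$. So, up to constants,
$$\phi_3=y^b,\qquad\phi_2=y^l(x^i+\cdots),\qquad\phi_1=x^a+\cdots,$$
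with $1\le l<b$ and $i\geq1$, where the dots are multiples of $y$. From $\partial\phi_2\in\langle y^b\rangle$ we get $j+l\geq b$.

Apply Lemma~\ref{lem_line}(1) to $A'=\bbc[x,y]/\langle y^l\rangle$ and $\zeta=(0,0,1)$. It gives $w\le bk_2-(a-1)k_1-(l-1)k_2$. Hence
$$0<d\le(2-a)k_1+(b-j-l+1)k_2.$$
So $a=2$, $j=b-l$ and $d\le k_2$. As $c_2\le c_1$, we have $i=1$, and a change of $x$ gives $\phi_2=xy^l$.

From $\partial\phi_1\in\langle xy^l,y^b\rangle$ we get $j\geq l$. The possible further terms of $\phi_1$ are $xy^s$ and $y^{2s}$, with $s=k_1/k_2>j$. They lie in $\langle xy^l,y^b\rangle$. So we may assume
$$\phi=(x^2,\,xy^l,\,y^b),\qquad b\geq2l,\qquad k_1>(b-l)k_2.$$

The element $\nu=y^{b-1}e_1$ is not in $T\K_e\phi$, and its weight is $2k_1-(b-1)k_2>k_2\geq d$. Choose $N$ containing $\nu$, and put $P=-\nu$. The space $L(P)$ contains $\nu$, by the Euler field, and lies in the kernel of the surjection
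$$Y\to\theta(\phi+\nu)/T\K_e(\phi+\nu).$$
We show that this kernel lies in $Y^{>d}$, contradicting Lemma~\ref{lem_extreme}(2).

A germ $(\bbc^2,0)\to(\bbc^3,0)$ with Artinian local algebra $R$ has $\K_e$-codimension $\dim R+\dim\Der R$. Both $Q$ and $Q_\nu=\bbc[x,y]/\langle x^2+y^{b-1},xy^l,y^b\rangle$ have dimension $b+l$. The derivations of $Q$ are the fields
$$\xi_1\frac{\partial}{\partial x}+\xi_2\frac{\partial}{\partial y},\qquad\xi_1\in\langle x,y^{b-l}\rangle,\quad\xi_2\in\m.$$
They form a space of dimension $b+3l-1$.

\emph{Case $l\geq2$.} The same conditions define a space of dimension $b+3l-1$ over $Q_\nu$, and $d(\phi+\nu)$ maps it into $\bbc y^{b-1}e_1$.

\emph{Case $l=1$, $b\geq3$.} The conditions $\xi_1\in\langle x,y^{b-2}\rangle$ and $\xi_2\in\m$ define a space of dimension $b+3$ over $Q_\nu$. It is mapped into $\bbc y^{b-1}e_1+\bbc y^{b-1}e_2$.

In both cases $\dim\Der Q_\nu\geq\dim\Der Q-1$, so the kernel is $\bbc\nu$.

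\emph{Case $l=1$, $b=2$.} Take $N$ spanned by $xe_1,ye_1,xe_3,ye_3$. The two codimensions are 7 and 5, so the kernel has dimension 2. The field $\partial/\partial x+x\,\partial/\partial y$ is mapped by $d(\phi+\nu)$ to $3xe_1$. So the kernel is spanned by $ye_1$ and $xe_1$, whose weights are at least $k_1>d$.

\subsection{Higher corank case}

Let $r\geq3$, and let $y$ be a coordinate of degree $k_r$. Call a homogeneous $h\in\m\setminus I$ \emph{admissible} if
$$\deg h<c_1-k_1+k_r.$$
This inequality holds whenever $\deg h<k_1+k_r$. If $h$ is admissible, then $he_1$ has weight greater than $k_1-k_r\geq d$. No non-zero field in $\m\theta_K$ has such a weight, so $he_1\notin T\K\phi$. Hence Lemma~\ref{lem_deform} applies to $he_1$.

Suppose that $r\geq4$. Then $y^2\in I$, since otherwise $y^2$ would be admissible and $\phi+y^2e_1$ would have corank $r$. As $2k_r<c_1$, the monomial $y^2$ is a linear combination of the quadratic parts of $\phi'$. Now $y$ is admissible, and $\phi+ye_1$ has corank $r-1\geq3$. The quadratic parts of its reduction are those of $\phi'$ restricted to $y=0$, so they are dependent. This contradicts Lemma~\ref{lem_deform}.

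We are left with $r=3$. Let $x,z,y$ be coordinates of degrees $k_1,k_2,k_3$.

\medskip
\emph{Step 1. There are no such coordinates with $y^2,yz\in I$.}

Otherwise we may assume $\phi=(\phi_1,\phi_2,yz,y^2)$, where $\phi_1,\phi_2$ form a regular sequence on $y=0$. In particular $c_2\geq2k_2$. The highest degree of $Q/yQ$ is
$$s=c_1+c_2-k_1-k_2\geq k_1+k_2.$$
The ideal $yQ$ is spanned by monomials $yx^i$ of degree at most $k_3+c_1-k_1\le s$. So $q_+=s$.

Lemma~\ref{lem_line}(1), with $A'=\bbc[x,z,y]/\langle y,\phi_2\rangle$ and $\zeta=(0,0,0,1)$, gives $w\le2k_3-s=\lambda_-$. So (S) fails by Lemma~\ref{lem_top}. Condition (D) fails too, since $k_1-k_3+w\le k_3-k_2\le0$.

\medskip
\emph{Step 2. Put $h=y^2$ if $y^2\notin I$, and $h=yz$ otherwise. Then $h$ is admissible.}

By Step 1, $h\notin I$. Since $k_3<k_1$, admissibility can fail only if $y^2\in I$, $k_1=k_2$ and $c_1=2k_1$. In that case Step 1 shows that $I$ contains no $y\ell$ with $\ell$ a non-zero linear form in $x,z$. So $I$ is generated by $y^2$ and by two or three quadratic forms in $x,z$ without a common factor.

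A derivation of $Q$ of positive weight has the form $y\partial'$, with $\partial'$ a constant field in the $(x,z)$-plane. The field $\partial'$ must kill these quadratic forms, so it is zero. Hence (D) fails.

If there are two forms, then $Q$ is a complete intersection and a generator of $H$ has a unit entry. Then (S) fails by Lemma~\ref{lem_syz}(1). If there are three, then $\sigma=3k_1>c_1$, and again (S) fails. This proves the claim.

By Lemma~\ref{lem_deform}, we conclude that
\begin{equation}\label{eq_mild}
\phi+he_1\text{ is mild},\qquad w\le c_4-k_1.
\end{equation}

\medskip
\emph{Step 3. Condition \textup{(D)} fails.}

Lift $\partial$ to a homogeneous vector field. Every element of $\m^2$ of degree less than $\deg h$ lies in $I$. So $\partial h$ and all the $\partial\phi_j$ lie in $I$. They have degree less than $c_1$, and hence lie in $\langle\phi'\rangle$. Thus $\partial$ preserves the ideal of $\phi+he_1$.

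The linear part of $\partial$ is nilpotent, so it vanishes by mildness. The weight of $\partial$ is then at most $k_1-2k_3$, and
$$0<d\le k_1-2k_3+w.$$
Using $w\le0$ and \eqref{eq_mild}, we obtain $2k_3<k_1$ and $2k_3<c_4$. In particular, every $\phi_j$ has order at least 3 on the $y$-axis.

Suppose that $y^3\in I$. Then $y^3=\sum_{j\geq2}a_j\phi_j$ for degree reasons. All $a_j$ lie in $\m$, because the quadratic parts of $\phi'$ are independent. Restricting to the $y$-axis gives a contradiction.

So $y^3$ is admissible, and $\phi+y^3e_1$ is mild. But its quadratic parts all vanish on the $y$-axis, which is impossible.

\medskip
\emph{Step 4. Condition \textup{(S)} fails.}

Take $\zeta$ and $Z$ as in Lemma~\ref{lem_syz}. Some component of $Z$ lies in $y=0$. Both $h$ and the quadratic parts of $\phi'$ vanish on its tangent line. By \eqref{eq_mild}, $\phi_1$ has a non-zero quadratic part, so $c_1=2k_1$.

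Now (S) and \eqref{eq_mild} give $\sigma-c_4<k_1$. So the entries of $\zeta$ have degree less than $k_1$. They lie in $\m$ and have no common factor. Therefore $k_2<k_1$, the entries lie in $\bbc[z,y]$, and their zero set is the $x$-axis. By Lemma~\ref{lem_syz}(2), $Z$ is the $x$-axis.

Since $c_j\le2k_1$, we can write $\phi'=xa+b$ with $a,b\in\bbc[z,y]^3$. Regarding $\zeta$ as a vector with three entries, we have $\zeta\cdot a=\zeta\cdot b=0$. The linear part of $a$ is non-zero. Otherwise the quadratic parts of $\phi+he_1$ would span $\langle x^2,z^2,zy,y^2\rangle$ after a linear change of $x$, and this span is preserved by $y\,\partial/\partial z$.

Since $\zeta$ is primitive, the cross product $a\times b$ equals $\gamma\zeta$ for some homogeneous $\gamma\in\bbc[z,y]$. Moreover $a\times b=a\times\phi'$ is a Koszul syzygy, so $\gamma$ is not a non-zero constant. Choose an irreducible homogeneous $\ell\in\bbc[z,y]$ dividing $\gamma$.

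At a point of $\{\ell=0\}$ where $a\neq0$, we could solve $xa+b=0$ and obtain a point of $Z$ off the $x$-axis. So $\ell$ divides $a$. As $a$ has a non-zero linear part, $\ell$ is part of a system of homogeneous coordinates $\ell,\ell'$ of the $(z,y)$-plane, and some entry of $a$ is a non-zero constant times $\ell$. After a change of generators,
$$\phi'=(x\ell+b_0,\,b_1,\,b_2),\qquad b_i\in\bbc[z,y],$$
up to order, and $\zeta$ becomes a syzygy of $b_1,b_2$ alone.

This syzygy is not Koszul, so $b_1,b_2$ have a common irreducible factor. That factor is $\ell$, since otherwise we would again find a point of $Z$ off the $x$-axis. The quadratic parts of $b_1,b_2$ are independent, so $\langle b_1,b_2\rangle=\langle\ell^2,\ell\ell'\rangle$.

Finally, $b_0$ contains the monomial $\ell'^2$. Otherwise three of the four quadratic parts of $\phi+he_1$ would vanish on a plane, and all four would have a common non-zero root. Hence $k_1+\deg\ell=2\deg\ell'$. Since $\deg\ell'<k_1$, we get $\deg\ell<\deg\ell'$. The coordinates $x,\ell',\ell$ now contradict Step 1.

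\medskip
All cases are contradictory, and Theorem~\ref{thm_pos} is proved.\qed

\section{Characterizations of quasi-homogeneity}\label{sec_final}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Conditions (2) and (3) are equivalent by the identity in \eqref{eq_fnp}, whose terms are finite by (a) and (b). The Euler relation shows that (1) implies (2). Conversely, assume (2). If $f$ is stable, it is quasi-homogeneous by (b). Otherwise, apply Lemma~\ref{lem_grading}(1) and Theorem~\ref{thm_pos}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_subs}]
The stable case is clear, so let $f$ be unstable. By Lemma~\ref{lem_grading}(2), it has a grading with $B^0=0$. If $\delta\neq0$, reverse all signs if necessary and apply Theorem~\ref{thm_pos}. We show that $\delta=0$ is impossible.

If $\delta=0$, then $d'<0<d$ by Lemma~\ref{lem_delta}. By Lemma~\ref{lem_morse}, the hypotheses of Lemma~\ref{lem_extreme} hold for both the grading and its reverse. Let $w_+$ be the highest weight of $W$. Since $C^0\ne0$, we have $w\le c_{r+1}\le0\le c_1\le w_+$.

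By Lemma~\ref{lem_degrees}, applied to both signs, $\lambda_+$ and $\lambda_-$ are weights of $Y$. The same lemma gives $\varepsilon=0$, $k_1\le c_1$ and $k_r\geq c_{r+1}$. So the weights of all generators of $L$ lie in $[\lambda_-,\lambda_+]$. Lemma~\ref{lem_extreme}(1), applied to both signs, gives
$$d\le\lambda_++w,\qquad d'\geq\lambda_-+w_+.$$

Not all weights of $W$ vanish, so after reversing signs we may assume $w_+>0$. Then $\lambda_-<d'$, so $\lambda_-$ is a weight of $W$, and $w\le\lambda_-<0$. Then $d<\lambda_+$, so $\lambda_+$ is a weight of $W$, and $w_+\geq\lambda_+$. It follows that $d\le\lambda_++\lambda_-\le d'$, a contradiction.

For the last statement, let $f$ be weighted-homogeneous with $\dim B=1$. By Lemma~\ref{lem_delta}, the weight of $B$ is positive. So the Euler field of the equivariant stable unfolding makes it substantial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro_mond}]
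By Theorem~\ref{thm_main}, it suffices to know that $\dim M(f)=\mu_I(f)$. This follows from the reduction argument of \cite[Section 7]{fnp}, which we recall.

Write $f=(u,\Phi)$, where the list of variables $u$ may be empty. Suppose that $h=(u,\Psi)$ is $\A$-finite and weighted-homogeneous, that it satisfies Mond's conjecture, and that the order of $\Psi$ exceeds the determinacy degree of $f$. Then $\dim M(h)=\mu_I(h)$, so the relative Jacobian module of a stable unfolding of $h$ is flat.

Choose such an unfolding containing the family $(u,\Psi+t\Phi)$. For $t\ne0$ these germs are $\A$-equivalent to $f$. Flatness is an open condition, so $\dim M(f)=\mu_I(f)$.

For $n=2$, take $h=(x^a,y^b,(x+y)^c)$ with large pairwise coprime exponents. It is $\A$-finite \cite{penafort} and satisfies the conjecture \cite{djvs,mond}. In corank 1, $\A$-finite homogeneous germs of the required form exist for every $n$ by \cite[Theorem D]{rimanyi}. They satisfy the conjecture for $n=3$ by the main theorem of that paper.
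\end{proof}

The last example shows that the dimension hypothesis cannot be dropped.

\begin{example}\label{ex_16}
For generic $a\in\bbc$, consider
$$\phi_a=(x^2+ayz,\ y^2+azx,\ z^2+axy,\ xyz).$$
Its local algebra has Hilbert function $(1,3,3)$ and a 10-dimensional space of derivations. So its minimal stable unfolding $f$ maps $(\bbc^{16},0)$ to $(\bbc^{17},0)$. The standard grading of $\phi_a$ gives a grading of $f$ with $\delta>0$. Hence $g\in J(g)$.

The parameter $a$ is a modulus of nets of conics. So contact classes different from that of $\phi_a$, but of the same codimension, occur arbitrarily near the origin. If $f$ were quasi-homogeneous, each would occur along a $\bbc^*$-orbit with limit $0$. It would then contain the class of $\phi_a$ in its boundary, which is impossible for orbits of equal codimension. Thus $f$ is not quasi-homogeneous.
\end{example}

\end{document}
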